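\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\d}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Spectral Determination of Polygons\\ with Robin Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kac's question whether a spectrum determines a shape is answered affirmatively for planar polygons whose sides carry generic positive Robin coefficients. Every polygon, convex or not, is then determined by a single spectrum, and so are the coefficients. If all sides carry the same coefficient, the spectrum determines the number of vertices and all angles. The proofs rest on a closed formula for all heat invariants of a Robin corner. There are infinitely many of them because the Robin condition breaks the scaling invariance of the wedge.
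\end{abstract}

\section{Introduction}\label{sec:int}

We study the eigenvalue problem
\begin{equation}\label{evp}
\left\{\begin{aligned}
-\Delta u&=\lambda u &&\text{in }\Omega,\\
\partial_\nu u+\beta_j u&=0 &&\text{on }e_j,\quad j=1,\dots,n.
\end{aligned}\right.
\end{equation}
The domain $\Omega\subset\R^2$ is bounded by a simple closed polygonal line with consecutive sides $e_1,\dots,e_n$, indexed modulo $n$, and $\nu$ is its exterior normal. The side $e_j$ has length $\ell_j$ and carries a constant $\beta_j\in(0,\infty)$. The interior angle between $e_j$ and $e_{j+1}$ is $\theta_j\in(0,2\pi)\setminus\{\pi\}$. We call $(\Omega,\beta)$ a \emph{Robin polygon}. Two Robin polygons are \emph{isospectral} if their eigenvalues agree with multiplicities. They are \emph{congruent} if an isometry maps one onto the other and preserves the coefficients.

Kac \cite{Kac} asked whether isospectral domains are congruent. For Dirichlet and Neumann conditions there are polygonal counterexamples \cite{GWW}, and the positive results on polygons concern special families such as triangles \cite{Dur,GM}, parallelograms and regular polygons \cite{LR15,EG}, and trapezoids \cite{HLR}. One reason is that the heat trace of a flat polygon has only three non-zero coefficients \cite{BS}. On surfaces of constant non-zero curvature the expansion does not terminate, and U\c{c}ar \cite{Uca} used this to recover the angles. The Steklov spectrum of a generic polygon determines the side lengths and a trigonometric function of each angle \cite{KLPPS}. For Robin conditions, the transplantation behind \cite{GWW} fails \cite{AEK}, although isospectral pairs exist when Robin and Neumann sides are mixed \cite{GHW}. Nursultanov, Rowlett and Sher \cite{NRS} computed the Robin heat trace up to the constant term. To that order a Robin corner looks like a Neumann corner. To our knowledge, the higher terms of a general corner have not been computed, and it has been open whether the spectrum of \eqref{evp} determines the number of vertices, the angles, or the polygon.

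\medskip

Our starting point is the Robin resolvent problem in a wedge, studied by Bravin, Gnann, Kn\"upfer, Masmoudi, Roodenburg and Sauer \cite{BGKMRS}. Scaling invariance is broken there twice, by the resolvent term and by the Robin term. They first construct a variational solution. They then treat the scale-breaking terms as data of a Neumann problem and iterate, which produces expansions governed by the resonances $k\pi/\theta$ of the wedge. Duhamel's formula gives a similar iteration: each step adds a factor $\beta\sqrt t$ to the heat kernel, and hence a new invariant of the corner.

To exploit these invariants we have to sum the iteration, which we do by removing the two breakings one at a time. A radial transform absorbs the resolvent term and leaves a problem for harmonic functions in a strip. A factorization then absorbs the Robin term. Transforms and factorizations of this kind go back to Sommerfeld and Malyuzhinets in diffraction theory \cite{Mal,BLG}. The new steps are an exact evaluation of the resulting trace and the separation of the corners in the sum of all these traces. The separation is achieved by analytic continuation, and it is the resonances $k\pi/\theta$ that identify the angles.

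\medskip

The first theorem answers Kac's question. No assumption is made on the competing Robin polygon, not even on its number of sides.

\begin{theorem}[Shape]\label{thm-shape}
Let $(\Omega,\beta)$ be a Robin polygon that satisfies one of the following conditions.
\begin{enumerate}
\item[(a)] The numbers $\beta_1,\dots,\beta_n$ are pairwise distinct, and $2\pi/\theta_j\notin\N$ for all $j$.
\item[(b)] The numbers $\beta_1,\dots,\beta_n$ are algebraically independent over $\Q$.
\end{enumerate}
Then every Robin polygon isospectral to $(\Omega,\beta)$ is congruent to it.
\end{theorem}

By (b), \emph{every} polygon is determined by its spectrum for almost every choice of coefficients. The second theorem treats the classical case of a single Robin parameter, for all polygons and all positive values of the parameter.

\begin{theorem}[Angles]\label{thm-angles}
Let $(\Omega,\beta)$ be a Robin polygon with $\beta_1=\dots=\beta_n=b$. Then every Robin polygon isospectral to it has the coefficient $b$ on all sides, has $n$ vertices, and has the angles $\theta_1,\dots,\theta_n$ in some order. It also has the same area and perimeter.
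\end{theorem}

In particular, convexity can be heard. By Lhuilier's theorem, a convex polygon satisfies $|\partial\Omega|^2\ge4|\Omega|\sum_j\cot(\theta_j/2)$, with equality exactly if it is circumscribed about a circle. Circumscribed polygons are therefore determined up to the order of their angles. Triangles and regular polygons are determined among all Robin polygons.

Both theorems follow from the complete expansion of the heat trace. For $s>0$ and $|z|<1$ put
\[
A(z,s):=\frac{\cosh(s\arccos z)}{\cosh(\pi s/2)},\qquad c_\theta(s):=\coth\frac{\theta s}2-\coth\frac{\pi s}2 .
\]
With $A_j:=A(z_j,s)$, we define the side function and the corner function by
\begin{align}
E(z)&:=\frac{\sqrt{1-z^2}\,\arccos z+z-\pi/2}{\pi z},\label{def-E}\\
\Phi_\theta(z_1,z_2)&:=\frac14\int_0^\infty\Big[(A_1+A_2)\,c_\theta-(A_1^2+A_2^2)\,c_{2\theta}-\frac{2A_1A_2}{\sinh\theta s}\Big]\frac{\d s}s .\label{def-Phi}
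\end{align}

\begin{theorem}[Heat trace]\label{thm-heat}
For every Robin polygon there is $c>0$ such that, as $t\downarrow0$,
\[
\sum_{i}e^{-t\lambda_i}=\frac{|\Omega|}{4\pi t}+\frac{|\partial\Omega|}{8\sqrt{\pi t}}+\sum_{k=0}^\infty a_kt^{k/2}+O(e^{-c/t}).
\]
The series converges for all $t$. Its constant term is
\begin{equation}\label{a0}
a_0=\sum_{j=1}^n\Big(\frac{\pi^2-\theta_j^2}{24\pi\theta_j}-\frac{\ell_j\beta_j}{2\pi}\Big),
\end{equation}
and for small $|w|$ the other coefficients satisfy
\begin{equation}\label{def-Psi}
-\sum_{k=1}^\infty\Gamma(\tfrac k2)\,a_kw^k=\Psi(w):=\sum_{j=1}^n\Big(\ell_j\beta_jE(\beta_jw)+\Phi_{\theta_j}(\beta_jw,\beta_{j+1}w)\Big).
\end{equation}
\end{theorem}

For instance,
\[
a_1=\frac1{4\sqrt\pi}\sum_{j=1}^n\Big(\ell_j\beta_j^2-(\beta_j+\beta_{j+1})\int_0^\infty\Big(\tanh\frac{\pi s}2\coth\frac{\theta_js}2-1\Big)\dd s\Big).
\]
For a right angle the integral equals $1$, in agreement with separation of variables in a rectangle.

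\begin{remark}
We do not decide whether the spectrum determines the individual side lengths when all coefficients are equal. By Theorem \ref{thm-heat} the heat invariants then depend only on $b$, the area, the perimeter and the angles, so Theorem \ref{thm-angles} extracts everything they contain.
\end{remark}

Section \ref{sec:pre} records properties of $E$, $\Phi_\theta$ and the heat kernel. In Section \ref{sec:var} we compute the variational solution in the wedge and the associated trace. Section \ref{sec:inv} separates the terms of \eqref{def-Psi} and contains the proofs of the three theorems.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and Properties of the Corner Function}

For $\theta\in(0,2\pi)$ let $W_\theta$ be the wedge $\{r>0,\ 0<\phi<\theta\}$ in polar coordinates. Its first side $\{\phi=0\}$ and its second side $\{\phi=\theta\}$ are both identified with $\R_+=(0,\infty)$. Let $\Omega$ be a polygon or a wedge, and let $\beta\ge0$ be constant on each side. We write $H_\beta$ for the self-adjoint operator of the form $\int_\Omega|\nabla u|^2+\int_{\partial\Omega}\beta|u|^2$ on $H^1(\Omega)$, and $K_\beta(t,x,y)$ for its heat kernel. Unless stated otherwise, $\arccos$ is the branch with $\arccos0=\pi/2$. We often use the identity
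\begin{equation}\label{c-id}
c_\theta(s)=c_{2\theta}(s)+\frac1{\sinh\theta s}.
\end{equation}

\begin{lemma}\label{lem-Phi}
The functions $E$ and $\Phi_\theta$ are holomorphic near the origin and vanish there, and \eqref{def-Phi} may be differentiated under the integral sign. Moreover,
\begin{equation}\label{E-series}
E(z)=\frac1{4\sqrt\pi}\sum_{k=1}^\infty\frac{\Gamma(k/2)}{\Gamma((k+3)/2)}(-z)^k .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{c-id} the bracket in \eqref{def-Phi} vanishes for $A_1=A_2=1$, and in particular for $z_1=z_2=0$. Since $A_j=1+O(s^2)$, it is $O(s)$ as $s\to0$. The functions $c_\theta$, $c_{2\theta}$ and $1/\sinh\theta s$ are $O(e^{-\min\{\theta,\pi\}s})$ as $s\to\infty$, while $|A_j|\le2e^{|\arcsin z_j|s}$. This proves the claims on $\Phi_\theta$.

Let $z=\cos\eta$. Differentiating \eqref{def-E} gives $(zE)'=-\pi^{-1}\eta\cot\eta$. By \eqref{int-4} this equals
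\[
\frac1\pi\sum_{k\ge1}\int_0^\infty\Big(\frac{-z}{\cosh p}\Big)^k\dd p=\frac1{2\sqrt\pi}\sum_{k\ge1}\frac{\Gamma(k/2)}{\Gamma((k+1)/2)}(-z)^k .
\]
Since the numerator in \eqref{def-E} vanishes at $z=0$, integration yields \eqref{E-series}.
\end{proof}

\subsection{Estimates for Heat Kernels}

We rely on the following known results. On a polygon or a wedge, the Neumann kernel $K_0$ is continuous on $(0,\infty)\times\overline\Omega\times\overline\Omega$, and for $\beta\ge0$
\begin{equation}\label{gauss}
0\le K_\beta\le K_0\le C\,\mathsf g,\qquad \mathsf g(t,x,y):=t^{-1}e^{-|x-y|^2/(Ct)},
\end{equation}
see \cite{GSC} for the Neumann kernel and \cite{Ouh} for the domination. The bound holds for $t\le1$ on a polygon and for all $t>0$ on a wedge, and $C$ depends only on the domain. On a polygon,
\begin{equation}\label{neumann}
\Tr e^{-tH_0}=\frac{|\Omega|}{4\pi t}+\frac{|\partial\Omega|}{8\sqrt{\pi t}}+\sum_{j=1}^n\frac{\pi^2-\theta_j^2}{24\pi\theta_j}+O(e^{-c/t}).
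\end{equation}
This is the difference of the expansions for the doubled polygon \cite{Kok} and for the Dirichlet problem \cite{BS}.

\begin{lemma}[Iteration and locality]\label{lem-heat}
Let $t$ be in the range of \eqref{gauss}.
\begin{enumerate}
\item[(i)] The kernel $K_\beta$ is continuous up to the boundary. On a polygon we have, for $\eps\ge0$,
\[
\frac{\d}{\d\eps}\Tr e^{-tH_{\eps\beta}}=-t\int_{\partial\Omega}\beta(x)K_{\eps\beta}(t,x,x)\dd x .
\]
\item[(ii)] Suppose that two domains and their coefficients coincide in a disc $B_\rho(y)$. Then their kernels satisfy
\[
|K(t,x,y)-K'(t,x,y)|\le C\rho^{-2}e^{-\rho^2/(Ct)}\qquad\text{for }x\in\overline\Omega\cap B_\rho(y),
\]
where $C$ depends only on the two domains.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We regard the variational Robin solution $u$ as the Neumann solution with boundary datum $-\beta u$ (cf.\ \cite{BGKMRS}). Duhamel's formula gives $K_\beta=K_0-K_0\star\beta K_\beta$, where
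\[
(K\star\beta K')(t,x,y):=\int_0^t\int_{\partial\Omega}K(t-\tau,x,x')\beta(x')K'(\tau,x',y)\dd x'\dd\tau .
\]
The boundary consists of finitely many segments or rays. Completing the square therefore shows
\[
\int_{\partial\Omega}\mathsf g(t-\tau,x,x')\,\mathsf g(\tau,x',y)\dd x'\le C\Big(\frac t{\tau(t-\tau)}\Big)^{1/2}\mathsf g(t,x,y).
\]
By induction, the $k$-th term of the iteration is continuous and bounded by
\[
C\,\frac{(C\|\beta\|_\infty\sqrt t)^k}{\Gamma((k+1)/2)}\,\mathsf g(t,x,y).
\]
Hence the iteration converges, $K_\beta$ is continuous, and termwise differentiation gives $\partial_\eps K_{\eps\beta}=-K_{\eps\beta}\star\beta K_{\eps\beta}$. We integrate over the diagonal and use the semigroup property.

(ii): The difference of the two kernels solves the Robin heat equation in $\Omega\cap B_\rho(y)$ with zero initial value. To see this in the variational sense, first integrate the last variable against a smooth approximation of $\delta_y$. Since $\beta\ge0$, the weak maximum principle bounds the difference by its supremum on the circle $|x-y|=\rho$ at times $\tau\le t$. There we use \eqref{gauss}.
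\end{proof}

Let $K^W$ be the kernel of $W_\theta$ with coefficients $b$ on the first side and $b'$ on the second. Let $K^\circ$ be the kernel of the half-plane $W_\pi$ with coefficient $b$ on both sides. The two problems coincide in a disc of radius $c_0r$ about the point $r$ of the first side, where $c_0=c_0(\theta)>0$. Lemma \ref{lem-heat}(ii) and \eqref{gauss} give
\begin{equation}\label{local}
|K^W(t,r',r)-K^\circ(t,r',r)|\le Ct^{-1}e^{-r^2/(Ct)}\qquad\text{for }t>0,\ |r'-r|<c_0r,
\end{equation}
uniformly in $b,b'\ge0$.

\section{Variational Solution in the Wedge}\label{sec:var}

We fix $\theta\in(0,2\pi)$ and $z_1,z_2\in(0,1)$. For $f\in L^2(\R_+)$ consider the resolvent problem
\begin{equation}\label{resolvent}
\left\{\begin{aligned}
u-\Delta u&=0&&\text{in }W_\theta,\\
\partial_\nu u+z_1u&=f&&\text{on }\{\phi=0\},\\
\partial_\nu u+z_2u&=0&&\text{on }\{\phi=\theta\}.
\end{aligned}\right.
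\end{equation}
The associated form is coercive, so there is a unique variational solution $u\in H^1(W_\theta)$. We set $Gf:=u|_{\phi=0}$. The operator $G$ is bounded and self-adjoint on $L^2(\R_+)$, and its kernel is $\int_0^\infty e^{-t}K^W(t,r,r')\dd t$ with $(b,b')=(z_1,z_2)$. A superscript $\circ$ refers to the half-plane, that is, to the case $\theta=\pi$, $z_2=z_1$. Our goal is to compute $\Tr(G-G^\circ)$.

\subsection{Reduction to a Strip}

We use the transform
\[
Jg(r):=\int_0^\infty e^{-r\cosh p}g(p)\dd p .
\]
It is a Hilbert--Schmidt operator on $L^2(\R_+)$. By uniqueness for the Laplace transform, $J$ and $J^*$ are injective. Let $S:=\{\zeta=p+i\phi:\ p\in\R,\ 0<\phi<\theta\}$ and
\[
\psi_j(p):=\arctan\frac{\sinh p}{z_j},\qquad \varrho(p):=(z_1^2+\sinh^2p)^{1/2}.
\]
Let $\omega$ be the bounded harmonic function in $S$ with $\omega(p,0)=\psi_1(p)$ and $\omega(p,\theta)=-\psi_2(p)$. Choose a real function $a$ such that $a+i\omega$ is holomorphic, and abbreviate $a(p):=a(p,0)$.

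\begin{lemma}[Factorization]\label{lem-factor}
The function $a$ is even in $p$ and smooth on $\overline S$, with bounded derivatives of every positive order. It satisfies $a=-\pi|p|/\theta+O(1)$ and
\begin{equation}\label{a-prime}
a'(p)=-\int_0^\infty\sin(ps)\,\frac{A_1\cosh\theta s+A_2}{\sinh\theta s}\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Since $\omega$ is odd in $p$ and $\partial_pa=\partial_\phi\omega$, the function $a$ is even. As $p\to\pm\infty$, the functions $\psi_j\mp\pi/2$ decay exponentially together with all derivatives. The Poisson kernel of the strip decays exponentially, so the same is true for $\omega\mp\frac\pi2(1-2\phi/\theta)$. This gives the bounds on $a$.

By \eqref{int-1} we have
\begin{equation}\label{psi-A}
\psi_j(p)=\int_0^\infty A_j\sin(ps)\frac{\d s}s .
\end{equation}
It follows that
\[
\omega(p,\phi)=\int_0^\infty\frac{A_1\sinh((\theta-\phi)s)-A_2\sinh(\phi s)}{\sinh\theta s}\,\sin(ps)\frac{\d s}s ,
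\]
because the right-hand side is harmonic, has the correct boundary values and grows at most linearly. Differentiation in $\phi$ at $\phi=0$ yields \eqref{a-prime}.
\end{proof}

We define
\begin{equation}\label{def-k}
k(p,q):=\frac{e^{a(p)-a(q)}}{2\theta}\Big(\coth\frac{\pi(p-q)}{2\theta}+\coth\frac{\pi(p+q)}{2\theta}\Big)
=\frac{e^{a(p)-a(q)}}{\theta}\,\frac{\sinh\frac{\pi p}\theta}{\cosh\frac{\pi p}\theta-\cosh\frac{\pi q}\theta}.
\end{equation}

\begin{proposition}[Representation of the variational solution]\label{prp-rep}
For $g\in C_c^\infty(\R_+)$ we have $GJg=JU_g$, where
\[
U_g(p):=\frac{z_1g(p)}{\varrho(p)^2}-\frac{\sinh p}{\varrho(p)}\ \mathrm{p.v.}\!\int_0^\infty k(p,q)\frac{g(q)}{\varrho(q)}\dd q .
\]
\end{proposition}

\begin{proof}
Extend $g$ evenly to $\R$, put $h(q):=e^{-a(q)}g(q)/\varrho(q)$, and define on $S$
\[
Y(\zeta):=\frac i{2\theta}\int_\R h(q)\coth\frac{\pi(\zeta-q)}{2\theta}\dd q,\qquad U+iV:=e^{a+i\omega}\,Y .
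\]
The function $Y$ is holomorphic, and all its derivatives are bounded on $\overline S$. We have $\Re Y=0$ for $\phi=\theta$, and Plemelj's formula gives
\begin{equation}\label{plemelj}
Y(p)=h(p)+\frac i{2\theta}\ \mathrm{p.v.}\!\int_\R h(q)\coth\frac{\pi(p-q)}{2\theta}\dd q\qquad\text{for }\phi=0 .
\end{equation}
The real function $U$ is even in $p$, and $V$ is odd. By Lemma \ref{lem-factor} both are $O(e^{-\pi|p|/\theta})$, together with all derivatives. The choice of $\omega$ makes $(z_1-i\sinh p)e^{i\omega}$ equal to $\varrho$ for $\phi=0$, and it makes $(z_2+i\sinh p)e^{i\omega}$ real for $\phi=\theta$. Multiplying by $e^aY$ and taking real parts, we get
\begin{equation}\label{RH}
z_1U+V\sinh p=g\quad\text{for }\phi=0,\qquad z_2U-V\sinh p=0\quad\text{for }\phi=\theta .
\end{equation}

Set $u(\cdot,\phi):=JU(\cdot,\phi)$. We have $((r\partial_r)^2-r^2)e^{-r\cosh p}=\partial_p^2e^{-r\cosh p}$. Integration by parts, with $\partial_pU(0,\phi)=0$, therefore gives
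\[
r^2(\Delta-1)u=J(\partial_p^2U+\partial_\phi^2U)=0 .
\]
Similarly, $\partial_\phi U=-\partial_pV$ and $V(0,\phi)=0$ give $r^{-1}\partial_\phi u=-J(V\sinh p)$. Thus \eqref{RH} states that $u$ satisfies the boundary conditions in \eqref{resolvent} with $f=Jg$.

Since $\pi/\theta>\frac12$, we have $|u|\le Ce^{-r}$ and
\[
|\nabla u|\le C\int_0^\infty e^{-r\cosh p}\,e^{-\pi p/\theta}\cosh p\dd p\le Cr^{-1/2}e^{-r/2}.
\]
Hence $u\in H^1(W_\theta)$, and the tip does not contribute to Green's formula. So $u$ is the variational solution. Finally, $e^{i\psi_1}=(z_1+i\sinh p)/\varrho$ and \eqref{plemelj} show that $U(\cdot,0)=U_g$.
\end{proof}

\subsection{Trace Formula}

\begin{proposition}[Trace of a corner]\label{prp-trace}
The operator $D:=G-G^\circ$ is of trace class, and
\begin{equation}\label{trace}
\int_0^\infty\!\!\int_0^\infty e^{-t}(K^W-K^\circ)(t,r,r)\dd t\dd r=\Tr D=\partial_{z_1}\Phi_\theta(z_1,z_2).
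\end{equation}
\end{proposition}

\begin{proof}
The function $\varrho$ depends only on $z_1$. Proposition \ref{prp-rep} therefore gives $DJ=J\widetilde D$ on $C_c^\infty(\R_+)$, where $\widetilde D$ has the kernel
\[
\widetilde D(p,q)=-\frac{\sinh p}{\varrho(p)\varrho(q)}\,\big(k(p,q)-k^\circ(p,q)\big).
\]
This kernel is even in both variables. We claim that it is a Schwartz function on $\R^2$.

Since $e^{a(p)-a(q)}=1$ on the lines $q=\pm p$, the function $k-\frac1\pi\big(\frac1{p-q}+\frac1{p+q}\big)$ is smooth on $\R^2$, and likewise for $k^\circ$. So $k-k^\circ$ is smooth. By Lemma \ref{lem-factor}, all its derivatives are bounded for $p,q\ge0$ with $|p-q|\le1$. The second expression in \eqref{def-k} shows that $k$ is bounded for $q\ge p+1$, and that it is $O(e^{-\pi(p-q)/\theta})$ for $p\ge q+1$. The same bounds hold for all derivatives, and for $k^\circ$ with $\theta=\pi$. As $1/\varrho(q)=O(e^{-q})$ and $\pi/\theta>\frac12$, all derivatives of $\widetilde D$ are $O(e^{-(p+q)/2})$ for $p,q\ge0$. This proves the claim.

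Consequently $\widetilde D$ is of trace class on $L^2(\R_+)$. By Lemma \ref{lem-similar} so is $D$, and
\[
\Tr D=\Tr\widetilde D=\int_0^\infty\widetilde D(p,p)\dd p .
\]
The kernel of $D$ is continuous on $\R_+^2$ by \eqref{gauss} and \eqref{local}. A trace class operator with continuous kernel has the integral over the diagonal as its trace \cite{Bri}, which gives the first equality in \eqref{trace}.

It remains to evaluate the diagonal. As $q\to p>0$,
\[
k(p,q)=\frac1{\pi(p-q)}+\frac{a'(p)}\pi+\frac1{2\theta}\coth\frac{\pi p}\theta+o(1).
\]
Also $-\sinh p/\varrho^2=\partial_{z_1}\psi_1$. We insert \eqref{a-prime}, the identity $(\cosh\pi s+1)/\sinh\pi s=\coth(\pi s/2)$, and \eqref{int-2} with $\xi=ip$. The result is
\[
\widetilde D(p,p)=\frac{\partial_{z_1}\psi_1(p)}{2\pi}\int_0^\infty\sin(ps)\Big[c_\theta-2A_1c_{2\theta}-\frac{2A_2}{\sinh\theta s}\Big]\dd s .
\]
Inverting the sine transform in the derivative of \eqref{psi-A} gives
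\[
\int_0^\infty\partial_{z_1}\psi_1(p)\sin(ps)\dd p=\frac{\pi}{2s}\,\partial_{z_1}A_1 .
\]
The bracket above is $O(1/s)$ near zero and decays exponentially, as does $\partial_{z_1}\psi_1$. By Fubini's theorem,
\[
\Tr D=\frac14\int_0^\infty\partial_{z_1}A_1\Big[c_\theta-2A_1c_{2\theta}-\frac{2A_2}{\sinh\theta s}\Big]\frac{\d s}s=\partial_{z_1}\Phi_\theta(z_1,z_2).\qedhere
\]
\end{proof}

\section{Heat Invariants and Inverse Problem}\label{sec:inv}

\subsection{Analytic Continuation}

We write $z_j=\cos\eta_j$ and introduce the odd functions
\begin{gather*}
P_\theta(\xi):=\frac14\int_0^\infty\frac{\sinh(\xi s)\,c_\theta(s)}{\cosh(\pi s/2)}\dd s,\qquad
Q_\theta(\xi):=\frac14\int_0^\infty\frac{\sinh(\xi s)\,c_\theta(s)}{\cosh^2(\pi s/2)}\dd s,\\
R_\theta(\xi):=\frac14\int_0^\infty\frac{\sinh(\xi s)}{\cosh^2(\pi s/2)\sinh\theta s}\dd s .
\end{gather*}
Differentiating \eqref{def-Phi} gives
\begin{equation}\label{dPhi}
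\d\Phi_\theta=\sum_{j=1}^2\big(P_\theta(\eta_j)-Q_{2\theta}(2\eta_j)\big)\d\eta_j-\sum_\pm R_\theta(\eta_1\pm\eta_2)\,\d(\eta_1\pm\eta_2).
\end{equation}
On the diagonal $\eta_1=\eta_2=\eta$, this becomes by \eqref{c-id}
\begin{equation}\label{dPhi-diag}
\d\Phi_\theta=2\big(P_\theta(\eta)-Q_\theta(2\eta)\big)\d\eta .
\end{equation}
Let $\tau_hf:=f(\cdot+h)$ and $M_h:=\frac12(\tau_h+\tau_{-h})$.

\begin{lemma}\label{lem-PQR}
The functions $P_\theta,Q_\theta,R_\theta$ extend meromorphically to $\C$. Their poles are simple and lie in $\frac\pi2\Z+\theta\Z$. The smallest positive pole of $R_\theta$ is $\pi+\theta$. Furthermore,
\begin{equation}\label{diff-eq}
M_{\pi/2}P_\theta=M_{\pi/2}^2Q_\theta=\frac14\Big(\cot\xi-\frac\pi\theta\cot\frac{\pi\xi}\theta\Big),\qquad
M_{\pi/2}^2R_\theta=\frac\pi{8\theta}\tan\frac{\pi\xi}{2\theta}.
\end{equation}
\end{lemma}

\begin{proof}
In each of the three integrals, the factor of $\sinh(\xi s)$ is for $s\ge1$ a convergent series $\sum_\mu\gamma_\mu e^{-\mu s}$. The exponents form a discrete set of positive numbers in $\frac\pi2\N_0+\theta\N_0$. Integrating finitely many terms explicitly gives the continuation to any vertical strip, with simple poles at those $\pm\mu$ for which $\gamma_\mu\ne0$. For $R_\theta$ the smallest exponent is $\pi+\theta$. For small $\xi$, the operator $M_{\pi/2}$ multiplies the integrand by $\cosh(\pi s/2)$. Hence \eqref{diff-eq} follows from \eqref{int-2} and \eqref{int-3}.
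\end{proof}

For the rest of this subsection and in the next one, we consider two Robin polygons that have the same function $\Psi$ in \eqref{def-Psi}. Let $\mathcal B$ be the set of coefficients that occur in either of them. The \emph{type} of a corner consists of its angle $\theta$ and the unordered pair of coefficients $b,c$ on its two sides. We use two differences between the first polygon and the second:
\begin{itemize}
\item $L_b$ is the difference of the total lengths of the sides with coefficient $b$;
\item $m(\theta;b,c)$ is the difference of the numbers of corners of type $(\theta;b,c)$.
\end{itemize}
With $\eta_b:=\arccos(bw)$, the identities \eqref{def-E}, \eqref{dPhi} and \eqref{dPhi-diag} give near $w=0$
\begin{equation}\label{master}
\sum_{b}L_b\,\d\Big(\frac{\eta_b\sin\eta_b-\pi/2}{\pi w}\Big)+\sum_bS_b(\eta_b)\,\d\eta_b-\sum_{b<c}\sum_\pm R_{bc}(\eta_b\pm\eta_c)\,\d(\eta_b\pm\eta_c)=0 .
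\end{equation}
Here $R_{bc}:=\sum_\theta m(\theta;b,c)R_\theta$ and
\[
S_b(\eta):=2\sum_\theta m(\theta;b,b)\big(P_\theta(\eta)-Q_\theta(2\eta)\big)+\sum_{c\ne b}\sum_\theta m(\theta;b,c)\big(P_\theta(\eta)-Q_{2\theta}(2\eta)\big).
\]

\begin{lemma}[Independence of the branches]\label{lem-branch}
The identity \eqref{master} of meromorphic differentials holds for every choice of local branches $\eta_b(w)$ with $\cos\eta_b=bw$, $b\in\mathcal B$.
\end{lemma}

\begin{proof}
The functions $\eta_b$ and $\eta_b\pm\eta_c$ with $b\ne c$ are not constant. By Lemma \ref{lem-PQR}, the identity can thus be continued meromorphically along every path that avoids the points $\pm1/b$. These points are pairwise distinct, because $\mathcal B\subset(0,\infty)$. Consider a loop that runs to $1/b$ or $-1/b$, encircles it and returns the same way. It leaves every $\eta_c$ with $c\ne b$ unchanged. Such loops act transitively on the branches of $\eta_b$, since $\cos:\C\setminus\pi\Z\to\C\setminus\{\pm1\}$ is a connected covering.
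\end{proof}

In particular, \eqref{master} remains true under the substitution $T_b:\eta_b\mapsto\eta_b+2\pi$, which fixes $w$, all other $\eta_c$, and all differentials $\d\eta_c$.

\subsection{Separation of Sides and Corners}

\begin{proposition}[Separation]\label{prp-sep}
The following statements hold.
\begin{enumerate}
\item[(i)] $L_b=0$ for all $b$. In particular, both polygons have the same set of coefficients.
\item[(ii)] $m(\theta;b,c)=0$ if $b\ne c$ and $2\pi/\theta\notin\N$.
\item[(iii)] $m(\theta;b,b)=0$ if $\theta\notin\pi\Q$.
\item[(iv)] If $\mathcal B$ is algebraically independent, then $m(\theta;b,c)=0$ for all $\theta$ and all $b\ne c$.
\item[(v)] If $\mathcal B=\{b\}$, then $m(\theta;b,b)=0$ for all $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i): We apply $T_b-1$ to \eqref{master} near $w=0$, starting from the principal branches. The first sum gives $L_b\,\d(2w^{-1}\sin\eta_b)$. This has a double pole at $w=0$ unless $L_b=0$. Every other term has the form $f(\xi(w))\,\d\xi(w)$, where $\xi$ is holomorphic and non-constant and $f$ has only simple poles. Such a term has at most a simple pole. Hence $L_b=0$.

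\medskip

(ii): We apply $(T_b-1)(T_c-1)(T_bT_c-1)$ to \eqref{master}. The first two factors annihilate every term that does not contain both $\eta_b$ and $\eta_c$. The third annihilates the term with $\eta_b-\eta_c$. What remains is
\[
(\tau_{2\pi}-1)^2(\tau_{4\pi}-1)R_{bc}=0 .
\]
All shifts commute, so the same equation holds for $M_{\pi/2}^2R_{bc}$. By \eqref{diff-eq}, for $\Im\xi>0$,
\[
M_{\pi/2}^2R_{bc}(\xi)=\sum_\theta m(\theta;b,c)\,\frac{i\pi}{8\theta}\Big(1+2\sum_{k\ge1}(-1)^ke^{ik\pi\xi/\theta}\Big).
\]
The difference operator multiplies $e^{i\mu\xi}$ by $(e^{2\pi i\mu}-1)^2(e^{4\pi i\mu}-1)$. So in this Dirichlet series the coefficient of $e^{i\mu\xi}$ vanishes whenever $2\mu\notin\Z$.

Suppose that (ii) fails, and let $\theta$ be the largest angle with $m(\theta;b,c)\ne0$ and $2\pi/\theta\notin\N$. The coefficient for $\mu=\pi/\theta$ receives a non-zero contribution from $\theta$. Any other contribution comes from an angle $k\theta$ with $k\ge2$. Such an angle also satisfies $2\pi/(k\theta)\notin\N$, so $m(k\theta;b,c)=0$ by maximality. This is a contradiction.

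\medskip

(iii): Choose $N\in\N$ such that $N\pi/\theta\in\N$ for every angle $\theta\in\pi\Q$ of either polygon. For these $\theta$, the right-hand sides of \eqref{diff-eq} have period $2\pi N$, also with $2\theta$ in place of $\theta$. The operator $\tau_{2\pi N}-1$ is the product of $M_{\pi/2}$ and a linear combination of shifts. Hence $(\tau_{2\pi N}-1)^3$ annihilates $P_\theta$, $Q_\theta$, $Q_{2\theta}$ and $R_\theta$ for these $\theta$.

We apply $(T_b^N-1)^3$ to \eqref{master}. In view of (i) and (ii), we obtain $(\tau_{2\pi N}-1)^3S=0$ for
\[
S(\eta):=\sum_{\theta\notin\pi\Q}m(\theta;b,b)\big(P_\theta(\eta)-Q_\theta(2\eta)\big).
\]
By \eqref{diff-eq},
\[
M_{\pi/2}M_{\pi/4}^2S=M_{\pi/4}^2f-M_{\pi/2}\big[f(2\,\cdot)\big],\qquad f(\xi):=\frac14\sum_{\theta\notin\pi\Q}m(\theta;b,b)\Big(\cot\xi-\frac\pi\theta\cot\frac{\pi\xi}\theta\Big).
\]
For $\Im\eta>0$ this is a Dirichlet series in $e^{i\mu\eta}$, since $\cot\xi=-i(1+2\sum_{k\ge1}e^{2ik\xi})$. Suppose that $\theta\notin\pi\Q$ is the largest angle with $m(\theta;b,b)\ne0$. The irrational exponent $\mu=2\pi/\theta$ then occurs exactly once, and its coefficient is a non-zero multiple of $\cos^2(\pi\mu/4)\ne0$. This term is not annihilated by $(\tau_{2\pi N}-1)^3$, a contradiction.

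\medskip

(iv): By (i)--(iii), the identity \eqref{master} contains no length terms and only angles in $\pi\Q$. So all poles of the functions $S_b$ and $R_{bc}$ lie in $\pi\Q$. Suppose that $R_{bc}$ contains an angle with $m(\theta;b,c)\ne0$, and let $\theta$ be the smallest one. By Lemma \ref{lem-PQR}, $R_{bc}$ has a pole at $\xi_0:=\pi+\theta$. As $\theta\ne\pi$, we have $\sin\xi_0\ne0$. Choose real numbers $\eta_b,\eta_c$ with
\[
\tan\eta_b=\frac{c/b-\cos\xi_0}{\sin\xi_0},\qquad\eta_c=\xi_0-\eta_b .
\]
Then $\cos\eta_b/b=\cos\eta_c/c=:w_0\ne0$, and
\begin{equation}\label{w0}
w_0^{-2}=\frac{b^2+c^2-2bc\cos\xi_0}{\sin^2\xi_0}.
\end{equation}
The right-hand side is a quadratic form in $b,c$ with algebraic coefficients, in which both $b^2$ and $c^2$ occur. By algebraic independence, $w_0^{-2}$ is not an algebraic multiple of $d^2$ for any $d\in\mathcal B$. Hence $w_0$ is not a branch point. We complete $\eta_b,\eta_c$ by arbitrary branches of the other $\eta_d$ at $w_0$, and conclude that no $\eta_d(w_0)$ lies in $\pi\Q$. So the terms $S_d(\eta_d)\,\d\eta_d$ are regular at $w_0$. Also $\eta_b-\eta_c\notin\pi\Q$ at $w_0$, since otherwise $\eta_b\in\pi\Q$.

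Suppose that $\xi:=\eta_d\pm\eta_e\in\pi\Q$ at $w_0$ for some $d\ne e$. Then $\sin\xi\ne0$, since otherwise $dw_0=\pm ew_0$. The addition theorem gives \eqref{w0} with $(d,e,\xi)$ in place of $(b,c,\xi_0)$, and algebraic independence forces $\{d,e\}=\{b,c\}$. Thus $R_{bc}(\eta_b+\eta_c)\,\d(\eta_b+\eta_c)$ is the only term of \eqref{master} that is singular at $w_0$. Its residue is a positive integer multiple of the residue of $R_{bc}$ at $\xi_0$. This contradicts Lemma \ref{lem-branch}.

\medskip

(v): Let $F:=\sum_\theta m(\theta;b,b)\,c_\theta$. By (i), the identity \eqref{master} reduces to $S_b=0$. After the substitution $s\mapsto s/2$ in the integrals $Q_\theta$, this reads
\[
\int_0^\infty\sinh(\eta s)\Big[\frac{F(s)}{\cosh(\pi s/2)}-\frac{F(s/2)}{1+\cosh(\pi s/2)}\Big]\dd s=0\qquad\text{for }|\Re\eta|\le\frac\pi2 .
\]
We differentiate in $\eta$ and take $\eta\in i\R$. By uniqueness for the cosine transform, the bracket vanishes. Hence $F(s)=(1+o(1))F(s/2)$ as $s\to\infty$.

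Suppose that some $m(\theta;b,b)$ is non-zero. Since no angle equals $\pi$, the measure $\sum_\theta m(\theta;b,b)(\delta_\theta-\delta_\pi)$ is non-zero. Let $\mu>0$ be its smallest atom. The expansion $c_\theta(s)=2\sum_{k\ge1}(e^{-k\theta s}-e^{-k\pi s})$ shows that $e^{\mu s}F(s)$ tends to a non-zero limit. Therefore $F(s)/F(s/2)\to0$, a contradiction.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{thm-heat}]
We first compute the two local models. Let $b,b'>0$, and let $K^W$, $K^\circ$ be as in \eqref{local}. By separation of variables, $K^\circ(t,r,r)=(4\pi t)^{-1/2}h_b(t)$, where $h_b$ is the Robin heat kernel of the half-line, evaluated at its endpoint. Since $\int_0^\infty e^{-\kappa^2t}h_b(t)\dd t=(\kappa+b)^{-1}$, we have
\begin{equation}\label{half}
K^\circ(t,r,r)=\frac1{\sqrt{4\pi t}}\sum_{k\ge0}\frac{(-b)^k\,t^{(k-1)/2}}{\Gamma((k+1)/2)}=:\mathsf k_b(t).
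\end{equation}
Next, let
\[
q_\theta(t;b,b'):=\int_0^\infty\big(K^W(t,r,r)-\mathsf k_b(t)\big)\dd r .
\]
By \eqref{local} this function is continuous and $O(t^{-1/2})$. Write $\Phi_\theta=\sum_{k\ge1}\Phi_{\theta,k}$ with symmetric homogeneous polynomials $\Phi_{\theta,k}$ of degree $k$. The scaling $(t,x)\mapsto(\kappa^2t,\kappa x)$ and Proposition \ref{prp-trace} give, for large $\kappa$,
\[
\int_0^\infty e^{-\kappa^2t}q_\theta(t;b,b')\dd t=\kappa^{-1}(\partial_1\Phi_\theta)\Big(\frac b\kappa,\frac{b'}\kappa\Big)=\sum_{k\ge1}\partial_1\Phi_{\theta,k}(b,b')\,\kappa^{-k}.
\]
The coefficients grow at most geometrically by Lemma \ref{lem-Phi}. We may thus invert the Laplace transform term by term and obtain
\begin{equation}\label{corner}
q_\theta(t;b,b')=\sum_{k\ge1}\frac{\partial_1\Phi_{\theta,k}(b,b')}{\Gamma(k/2)}\,t^{k/2-1}\qquad\text{for all }t>0 .
\end{equation}

Now let $\eps\in(0,1]$, and cut each side of $\Omega$ at its midpoint. There is $\rho>0$ such that, in the disc of radius $\rho$ about any point of a half side, $\Omega$ coincides with the wedge of the adjacent vertex, coefficients included. Lemma \ref{lem-heat}(ii) and \eqref{local} yield, uniformly in $\eps$,
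\[
\int_{e_j}K_{\eps\beta}(t,x,x)\dd x=\ell_j\mathsf k_{\eps\beta_j}(t)+q_{\theta_j}(t;\eps\beta_j,\eps\beta_{j+1})+q_{\theta_{j-1}}(t;\eps\beta_j,\eps\beta_{j-1})+O(e^{-c/t}).
\]
We multiply by $-t\beta_j$, sum over $j$ and integrate over $\eps\in(0,1)$. At each vertex, the two terms of the form \eqref{corner} combine by Euler's identity $b\,\partial_1\Phi_{\theta,k}+b'\partial_2\Phi_{\theta,k}=k\Phi_{\theta,k}$. With Lemma \ref{lem-heat}(i) and \eqref{half} we arrive at
\[
\Tr e^{-tH_\beta}-\Tr e^{-tH_0}=\sum_{j=1}^n\bigg(\frac{\ell_j}{4\sqrt\pi}\sum_{k\ge0}\frac{(-\beta_j)^{k+1}\,t^{k/2}}{\Gamma((k+3)/2)}-\sum_{k\ge1}\frac{\Phi_{\theta_j,k}(\beta_j,\beta_{j+1})}{\Gamma(k/2)}\,t^{k/2}\bigg)+O(e^{-c/t}).
\]
Adding \eqref{neumann} gives the expansion and \eqref{a0}. Formula \eqref{def-Ps} for the remaining coefficients, that is \eqref{def-Psi}, follows by comparison with \eqref{E-series}.
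\end{proof}

By Theorem \ref{thm-heat}, isospectral Robin polygons have the same area, the same perimeter, the same $a_0$ and the same function $\Psi$. So Proposition \ref{prp-sep} applies to them.

\begin{proof}[Proof of Theorem \ref{thm-shape}]
Let $(\Omega',\beta')$ be isospectral to $(\Omega,\beta)$. By Proposition \ref{prp-sep}(i), its set of coefficients is $\{\beta_1,\dots,\beta_n\}$, and its sides with coefficient $\beta_j$ have total length $\ell_j$. The $n$ corners of $\Omega$ have pairwise different types $(\theta_j;\beta_j,\beta_{j+1})$, with $\beta_j\ne\beta_{j+1}$. Each of these types also occurs in $\Omega'$. This follows from Proposition \ref{prp-sep}(ii) under condition (a), and from Proposition \ref{prp-sep}(iv) under condition (b).

Let $\vartheta_1,\dots,\vartheta_k$ be the angles at the remaining corners of $\Omega'$. The exterior angles of each polygon sum to $2\pi$, so $\sum_i(\pi-\vartheta_i)=0$. The sum $\sum_j\ell_j\beta_j$ is the same for both polygons, so \eqref{a0} gives $\sum_i(\pi^2-\vartheta_i^2)/\vartheta_i=0$. Combining the two identities, in the spirit of \cite{LR16}, we find
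\[
\sum_{i=1}^k\frac{(\pi-\vartheta_i)^2}{\vartheta_i}=\sum_{i=1}^k\frac{\pi^2-\vartheta_i^2}{\vartheta_i}-2\sum_{i=1}^k(\pi-\vartheta_i)=0 .
\]
Since no angle equals $\pi$, there are no remaining corners.

Thus $\Omega'$ has exactly $n$ sides, and each $\beta_j$ occurs on exactly one of them. That side has length $\ell_j$ and meets the side with coefficient $\beta_{j+1}$ at the angle $\theta_j$. A polygon is determined up to isometry by its cyclic sequence of side lengths and angles. Hence the two Robin polygons are congruent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-angles}]
By Proposition \ref{prp-sep}(i), an isospectral Robin polygon has the coefficient $b$ on all sides. By Proposition \ref{prp-sep}(v), every angle occurs equally often in both polygons. Area and perimeter agree by Theorem \ref{thm-heat}.
\end{proof}

\appendix

\section{Integral Transforms}

The following classical formulas can be found in \cite{GR}. For $0<\eta<\pi/2$, $p\in\R$, $\theta>0$ and $k\in\N$,
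\begin{gather}
\int_0^\infty\frac{\cosh\eta s}{\cosh(\pi s/2)}\cos(ps)\dd s=\frac{\cos\eta\,\cosh p}{\cos^2\eta+\sinh^2p},\label{int-1}\\
\int_0^\infty\sinh(\xi s)\,c_\theta(s)\dd s=\cot\xi-\frac\pi\theta\cot\frac{\pi\xi}\theta\qquad\text{for }|\Re\xi|<\min\{\theta,\pi\},\label{int-2}\\
\int_0^\infty\frac{\sinh\xi s}{\sinh\theta s}\dd s=\frac\pi{2\theta}\tan\frac{\pi\xi}{2\theta}\qquad\text{for }|\Re\xi|<\theta,\label{int-3}\\
\int_0^\infty\frac{\d p}{\cosh p+\cos\eta}=\frac\eta{\sin\eta},\qquad\int_0^\infty\frac{\d p}{\cosh^kp}=\frac{\sqrt\pi\,\Gamma(k/2)}{2\,\Gamma((k+1)/2)}.\label{int-4}
\end{gather}

\section{An Auxiliary Lemma}

\begin{lemma}\label{lem-similar}
Let $D$, $\widetilde D$ and $J$ be bounded operators on a separable Hilbert space with $DJ=J\widetilde D$. Assume that $D$ is self-adjoint, that $\widetilde D$ is of trace class, and that $J$ is compact with $J$ and $J^*$ injective. Then $D$ is of trace class and $\Tr D=\Tr\widetilde D$.
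\end{lemma}

\begin{proof}
The singular value decomposition provides orthonormal bases $(u_k)$ and $(v_k)$ and numbers $\sigma_k>0$ with $Ju_k=\sigma_kv_k$. Then
\[
\langle Dv_k,v_l\rangle=\sigma_l\sigma_k^{-1}\langle\widetilde Du_k,u_l\rangle .
\]
So for each $N$, the matrices $(\langle Dv_k,v_l\rangle)_{k,l\le N}$ and $(\langle\widetilde Du_k,u_l\rangle)_{k,l\le N}$ are similar. The first one is Hermitian, so its trace norm is the sum of the moduli of the common eigenvalues. By Weyl's inequality \cite{Sim}, this sum is at most the trace norm of $\widetilde D$. Letting $N\to\infty$ shows that $D$ is of trace class. The traces agree because the diagonal entries do.
\end{proof}

\end{document}
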